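\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\schur}{\mathsf{s}}
\newcommand{\bd}{\overline{d}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

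\begin{document}

\title[minimal series $W$-algebras]
{Zhu's algebra and $C_2$-algebra of the minimal series $W$-algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Zhu's $C_2$-algebra of the simple principal $W$-algebra of $sl_N$
at every nondegenerate admissible level.
We construct a free resolution of it, compute its Hilbert series, and deduce that
it is isomorphic to the associated graded algebra of Zhu's algebra.
This answers a question of Gaberdiel and Gannon for all minimal series
$W$-algebras of type $A$.
Finally, we compute the invariant part of the $C_2$-algebra of the simple affine
vertex operator algebra of $sl_N$ at every admissible level.
\end{abstract}

\maketitle

\section{Introduction}

Let $N \ge 2$, let $p, q \ge N$ be coprime integers and set $k = -N + p/q$.
The simple principal $W$-algebra $\CW = \CW_N(p,q)$ of $sl_N$ at level $k$ is
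called a minimal series $W$-algebra \cite{FKW}.
For $N = 2$ these are the Virasoro minimal models.
Arakawa \cite{A2, A3} proved that $\CW$ is $C_2$-cofinite and rational, and
classified its irreducible modules. Hence Zhu's algebra $A(\CW)$ is known.
For the $C_2$-algebra $R_\CW = \CW/C_2(\CW)$, those results show that the
dimension is finite but do not determine it.

For every vertex operator algebra $V$ there is a surjection
$R_V \rightarrow \gr A(V)$.
Gaberdiel and Gannon \cite{GG} asked for which rational $V$ it is an isomorphism.
It is one for the Virasoro minimal models, and it is not for the level one
algebra of type $E_8$.
The answer is affirmative for the affine vertex operator algebras of positive
integer level of type $A$ \cite{FFL} and of type $C$ \cite{FL}.
Recently, Song and Zeng \cite{SZ} compared the two algebras for classically free
vertex operator algebras. Minimal series algebras are in general not
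classically free, even when $N = 2$ \cite{vEH}.
The closest result to ours is due to Arakawa, Lam and Yamada \cite{ALY}, who
proved the isomorphism for the parafermion vertex operator algebra $K(sl_2,N)$.
This algebra was later identified with $\CW_N(N+1,N+2)$ \cite{ALY2}.

In this article we answer the question for all $N$, $p$ and $q$.
Let $\sh_m$ be the complete symmetric polynomial of degree $m$ and set
\begin{equation}\label{eq:def-H}
H_{p,n}(z) = \frac{\prod_{i=1}^{N-1}(1-z^{n-i})}{\prod_{i=2}^{N}(1-z^i)}
\sum_{m=0}^{p-N} \sh_m(z^{n-1}, z^{n-2}, \ldots, z^{n-N+1}).
\end{equation}
Our results on $\CW$ are the following
(Theorems \ref{thm:resolution} and \ref{thm:main}).
\begin{enumerate}
\item The surjection $R_\CW \rightarrow \gr A(\CW)$ is an isomorphism.
\item The Hilbert series of $R_\CW$ is $H_{p,q}(z)$. In particular,
\begin{equation*}
\dim R_\CW = \dim A(\CW) = \frac{1}{N}\binom{p-1}{N-1}\binom{q-1}{N-1}.
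\end{equation*}
\item As a module over $\C[sl_N]^{SL_N}$, the algebra $R_\CW$ has a free
resolution with the same ranks and degrees as the Buchsbaum--Eisenbud resolution
\cite{BE} for the $(p-N+1)$-th power of a complete intersection ideal with
generators of degrees $q-N+1, \ldots, q-1$.
\end{enumerate}
The argument also applies to the simple affine vertex operator algebra $L(k,0)$
of $sl_N$ (Theorem \ref{thm:affine}).
\begin{enumerate}
\item[(4)] For every admissible level $k = -N+p/q$, the invariant part of
$R_{L(k,0)}$ has Hilbert series $H_{p,q+N}(z)$.
\end{enumerate}
We do not settle the question for other Lie types or for non-principal nilpotent
elements.

\medskip

Let us explain the method. Its starting point is an idea of \cite{ALY}.
There it is observed that a mode $a_1$ induces a derivation of the $C_2$-algebra
whenever $a_0$ acts on it trivially \cite[Lemma 3.2]{ALY}.
Such a derivation is used to show that two relations coming from the singular
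vector have no common zero except the origin. Their Koszul complex is then
exact and yields a dimension formula \cite[Lemma 6.6, Proposition 6.7]{ALY}.

For $\CW_N(p,q)$ there are $\binom{p-1}{N-2}$ relations in $N-1$ variables.
They form a regular sequence if $p = N$, but in general there are too many of
them, and it is not enough to know their common zeros.
We therefore let the derivation act on a whole complex.
The complex is obtained from an exact sequence of $N$ Weyl modules at the
\emph{negative} level $-N-p/q$ by reduction modulo $C_2$.
Its cohomology at regular semisimple elements is found by a degeneration to free
fields. The modes $h(1)$, with $h$ in the Cartan subalgebra, provide a
differential equation which carries this information to all nonzero semisimple
elements. After taking invariants, the complex is exact away from the origin.
Its length equals the number of variables, so its dual is a resolution.

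Several ingredients have known counterparts.
The differential equation is that of the Casimir connection of De Concini,
Millson--Toledano Laredo \cite{MT} and Felder--Markov--Tarasov--Varchenko
\cite{FMTV}. Its relation to affine Lie algebra modules with an irregular
singularity, and to free fields, appears in \cite{FFT}.
Lemma \ref{lem:free-field} refines the fact, proved in \cite{AJM}, that a nonzero
ideal of a noncritical universal affine vertex algebra has nonzero image in the
$C_2$-algebra.
Lemma \ref{lem:transpose} is a special case of the Arkhipov--Soergel duality
between opposite levels \cite{S}.
We prove all three in the form we need.

The paper is arranged as follows.
Section \ref{sec:prelim} fixes notation and states the results we quote on
$\CW$ and on covariants.
The complex of Weyl modules is constructed in Section \ref{sec:complex}.
Its reduction modulo $C_2$ is studied at regular semisimple elements in
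Section \ref{sec:regular} and at all non-nilpotent elements in
Section \ref{sec:derivation}.
In Section \ref{sec:singular} we obtain the resolution and relate it to the
singular vector of level $k$.
Sections \ref{sec:main} and \ref{sec:affine} contain the results on $\CW$ and on
$L(k,0)$, respectively.

\section{Preliminaries}\label{sec:prelim}

For a vertex operator algebra $V$, let
$C_2(V) = \spn_\C\{a_{-2}b \,|\, a,b \in V\}$ and $R_V = V/C_2(V)$.
Zhu's algebra $A(V)$ \cite{Z} is filtered by weight, and there is a surjective
homomorphism of graded algebras \cite[Proposition 3.3]{ALY}
\begin{equation}\label{eq:surjection}
R_V \rightarrow \gr A(V).
\end{equation}
The number of inequivalent irreducible $V$-modules is at most $\dim A(V)$.

Throughout, $\g = sl_N$ and $G = PGL_N$. We identify $\g$ with $\g^*$ by
$(a,b) = \tr ab$. Let $\h$ be the diagonal Cartan subalgebra. For a root $\alpha$,
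let $e_\alpha$ be the corresponding matrix unit and
$h_\alpha = [e_\alpha, e_{-\alpha}]$. Then
\begin{equation}\label{eq:killing}
(e_\alpha,e_{-\alpha}) = 1, \qquad
\sum_{\alpha > 0} \alpha(h) h_\alpha = Nh \quad (h \in \h).
\end{equation}
Weights of $G$ are written as elements of $\Z^N$ with sum zero, and
$\rho = (N-1,\ldots,1,0)$.
We fix coprime positive integers $p,q$ with $p \ge N$ and set
\begin{equation*}
k = -N + p/q, \qquad k' = -N - p/q, \qquad r = p-N+1.
\end{equation*}
The condition $q \ge N$ is imposed only when $\CW$ is discussed.

The affine Lie algebra $\widehat{\g} = \g[t,t^{-1}] \oplus \C K$ has the bracket
\begin{equation}\label{eq:affine}
[a(m),b(n)] = [a,b](m+n) + m(a,b)\delta_{m+n,0}K.
\end{equation}
Let $\fa = t^{-1}\g[t^{-1}]$ and $\fa_2 = t^{-2}\g[t^{-1}]$.
For a finite dimensional irreducible $G$-module $E$ and a level $\ell \ne -N$, let
$\Delta_\ell(E) = U(\fa) \otimes E$ be the Weyl module.
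If $E$ has highest weight $\lambda$, the Sugawara operator $L(0)$ acts on $E$ by
$c(\lambda)/2(\ell+N)$, where $c(\lambda) = |\lambda+\rho|^2 - |\rho|^2$.
We write $V(k,0) = \Delta_k(\C)$, $\CJ$ for its maximal ideal, and
$L(k,0) = V(k,0)/\CJ$.

The quotient $\Delta_\ell(E)/\fa_2\Delta_\ell(E) = \C[\g] \otimes E$ is the space
of polynomial maps $\g \rightarrow E$.
The image of $m \in \Delta_\ell(E)$ is denoted by $\overline{m}$, so that
$\overline{b(-1)m}(X) = (b,X)\overline{m}(X)$.
In particular, $R_{V(k,0)} = \C[\g]$ and $R_{L(k,0)} = \C[\g]/\overline{\CJ}$.
The \emph{symbol} of a homomorphism
$d : \Delta_\ell(E) \rightarrow \Delta_\ell(E')$ is the polynomial map
\begin{equation*}
\bd : \g \rightarrow \Hom(E,E'), \qquad \bd(X)v = \overline{d(v)}(X).
\end{equation*}
It satisfies $\overline{d(m)}(X) = \bd(X)\overline{m}(X)$ for all $m$, so symbols
are compatible with composition.
Moreover, $\bd(gX) = g\,\bd(X)g^{-1}$ for $g \in G$.
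Since $d$ commutes with $L(0)$, the symbol is homogeneous of degree
$(c(\lambda) - c(\lambda'))/2(\ell+N)$, where $\lambda'$ is the highest weight of
$E'$.

Let $B = \C[\g]^G$, a polynomial algebra with generators of degrees $2,\ldots,N$.
For a finite dimensional $G$-module $E$, let $M(E)$ be the graded $B$-module of
$G$-equivariant polynomial maps $\g \rightarrow E$.
Denote by $G_X$ the centralizer of $X \in \g$.
We use the following results of Kostant \cite{K}.
\begin{enumerate}
\item[(K1)] The Kostant slice $\CS \subset \g$ consists of regular elements, and
restriction is an isomorphism $B \cong \C[\CS]$.
\item[(K2)] $M(E)$ is a free $B$-module of finite rank. If $X$ is regular,
evaluation at $X$ identifies the fiber of $M(E)$ at the image of $X$ in
$\Spec B$ with $E^{G_X}$.
\end{enumerate}

Suppose $q \ge N$. Then $\CW$ is the Drinfeld--Sokolov reduction of $L(k,0)$
\cite{FKW, A1}. We need two facts about it.
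\begin{enumerate}
\item[(W1)] $R_\CW \cong \C[\CS]/(\overline{\CJ}|_\CS)$, and the weight grading
corresponds to the grading of $B$ under (K1) \cite{A2, A3}.
\item[(W2)] $\CW$ has exactly $\frac{1}{N}\binom{p-1}{N-1}\binom{q-1}{N-1}$
inequivalent irreducible modules. They are indexed by pairs of dominant integral
weights of $\widehat{\g}$ of levels $p-N$ and $q-N$, modulo the free diagonal
action of $\Z/N\Z$ \cite{FKW, A3}.
\end{enumerate}

\section{A complex of Weyl modules of negative level}\label{sec:complex}

In this section we construct an exact sequence of Weyl modules of level $k'$.
Let $\lambda_0 = 0$ and
\begin{equation*}
\lambda_j = (r+j-1, \underbrace{0,\ldots,0}_{N-1-j},
\underbrace{-1,\ldots,-1}_{j-1}, -r), \qquad 1 \le j \le N-1.
\end{equation*}
For $j \ge 1$ this means that
\begin{equation}\label{eq:lambda-rho}
\lambda_j + \rho = (p+j-1,\, N-2, \ldots, j,\, j-2, \ldots, 0,\, N-1-p),
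\end{equation}
and so $c(\lambda_j) = 2p(r+j-1)$.
Let $E_j$ be the irreducible $G$-module with highest weight $\lambda_j$ and let
$\Delta_j = \Delta_{k'}(E_j)$. Set
\begin{equation*}
n_0 = 0, \qquad n_j = q(r+j-1) \quad (1 \le j \le N-1).
\end{equation*}
Then $L(0)$ acts on $E_j \subset \Delta_j$ by $-n_j$.

\begin{prop}\label{prop:complex}
There is an exact sequence of $\widehat{\g}$-modules
\begin{equation*}
0 \rightarrow \Delta_0 \xrightarrow{d_1} \Delta_1 \xrightarrow{d_2} \cdots
\xrightarrow{d_{N-1}} \Delta_{N-1}.
\end{equation*}
\end{prop}

\begin{proof}
Let $\Lambda$ be the weight of level $k'$ such that the finite part of
$\Lambda + \widehat{\rho}$ is $(0,1,\ldots,N-1)$ modulo constants.
Its integral real roots are $\alpha + nq\delta$, $n \in \Z$.
The integral Weyl group is the affine Weyl group of type $A_{N-1}$. Its simple
reflections are those of the finite Weyl group $W$, denoted by
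$s_1, \ldots, s_{N-1}$, and the reflection $s_0$ in $q\delta - \theta$, where
$\theta$ is the highest root.
Since $p \ge N$, the weight $\Lambda + \widehat{\rho}$ is negative on all
positive integral real roots. The theorem of Kashiwara and Tanisaki \cite{KT}
therefore gives
\begin{equation}\label{eq:KT}
\ch L(w \cdot \Lambda) = \sum_{y \le w} (-1)^{l(w)-l(y)} P_{y,w}(1)
\ch \mathrm{M}(y \cdot \Lambda)
\end{equation}
for $w$ in the integral Weyl group. Here $\mathrm{M}(\,\cdot\,)$ is a Verma
module, $L(\,\cdot\,)$ is its simple quotient and $P_{y,w}$ is a Kazhdan--Lusztig
polynomial.

Let $u_0 = 1$ and $u_j = s_0 s_1 \cdots s_{j-1}$ for $1 \le j \le N-1$.
Set $w_j = w_\circ u_j$, where $w_\circ$ is the longest element of $W$.
On finite parts, $s_0$ acts by
\begin{equation*}
(v_1, \ldots, v_N) \mapsto (v_N - p, v_2, \ldots, v_{N-1}, v_1 + p).
\end{equation*}
Comparing with \eqref{eq:lambda-rho}, we see that $w_j \cdot \Lambda$ has finite
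part $\lambda_j$.

A nonempty subword of $u_j$ is minimal in its coset $Wu$ only if it is one of
$u_1, \ldots, u_j$. Indeed, it must begin with $s_0$, and the first letter after
a gap commutes with all earlier letters. Hence
\begin{equation*}
\{ y \,|\, y \le w_j \} = Wu_0 \sqcup Wu_1 \sqcup \cdots \sqcup Wu_j.
\end{equation*}
The length generating function of this set is that of $W$ multiplied by
$1 + z + \cdots + z^j$, and so it is palindromic.
By the Carrell--Peterson criterion \cite{C}, $P_{y,w_j} = 1$ for all $y \le w_j$.

Let $L_j$ be the simple quotient of $\Delta_j$.
Summing \eqref{eq:KT} over each coset by Weyl's character formula, we obtain
$\ch L_j = \sum_{i \le j} (-1)^{j-i} \ch \Delta_i$.
Thus $\Delta_0 = L_0$, and $\ch \Delta_j = \ch L_j + \ch L_{j-1}$ for $j \ge 1$.
It follows that the maximal submodule of $\Delta_j$ is isomorphic to $L_{j-1}$.
We take $d_j$ to be the composition
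$\Delta_{j-1} \rightarrow L_{j-1} \hookrightarrow \Delta_j$.
\end{proof}

The symbol $\bd_j$ has degree $n_j - n_{j-1}$.
For each $X \in \g$ we obtain a complex of $G_X$-modules
\begin{equation*}
E_\bullet(X) : \quad 0 \rightarrow E_0 \xrightarrow{\bd_1(X)} E_1
\xrightarrow{\bd_2(X)} \cdots \xrightarrow{\bd_{N-1}(X)} E_{N-1} \rightarrow 0.
\end{equation*}
We call a weight $\nu \in \Z^N$ \emph{decomposable} if $\sum_{i \in I} \nu_i = 0$
for some nonempty proper subset $I$ of $\{1,\ldots,N\}$.
The $\nu$-weight space of $E$ is denoted by $E[\nu]$.

\begin{lem}\label{lem:euler}
If $\nu$ is decomposable, then $\sum_j (-1)^j \dim E_j[\nu] = 0$.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{eq:euler}
\sum_{j=0}^{N-1} (-1)^{N-1-j} \ch E_j
= (z_1^p + \cdots + z_N^p)\,
\frac{\sh_{p-N}(z_1^{-1}, \ldots, z_N^{-1})}{z_1 \cdots z_N}.
\end{equation}
The last factor is the character of $GL_N$ whose Weyl numerator is the alternant
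with exponents $(N-2, \ldots, 1, 0, -r)$.
Multiplication by $\sum z_i^p$ gives the sum of the $N$ alternants obtained by
adding $p$ to one exponent.
Adding $p$ to $j-1$ and reordering gives \eqref{eq:lambda-rho}, with sign
$(-1)^{N-1-j}$. Adding $p$ to $-r$ gives $\rho$, with sign $(-1)^{N-1}$.
This proves \eqref{eq:euler}.

In each monomial on the right hand side, all exponents but one are negative and
their total is zero. If a nonempty proper subset of the exponents had sum zero,
so would its complement, and one of the two consists of negative numbers.
Hence no decomposable weight occurs.
\end{proof}

\section{Exactness at regular semisimple elements}\label{sec:regular}

Reduction modulo $\fa_2$ is only right exact. In this section we show that no
exactness is lost in Proposition \ref{prop:complex} at a regular semisimple
element.

\begin{lem}\label{lem:free-field}
Let $\ell \ne -N$, let $x \in \h$ be regular, and let $Q$ be a
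$\widehat{\g}$-submodule of $\Delta = \Delta_\ell(E)$.
Set $E' = \{\overline{m}(x) \,|\, m \in Q\}$ and choose a subspace $E''$ with
$E = E' \oplus E''$. Then $Q \cap (U(\fa) \otimes E'') = 0$.
\end{lem}

\begin{proof}
Let $\fL = \g[t,t^{-1}] \oplus \C 1$ be the Lie algebra defined by
\eqref{eq:affine} with $\ell \cdot 1$ in place of $K$.
It acts on $\Delta$, with $1$ acting as the identity.
For $h \in \h$, set $\widetilde{h}(n) = h(n) - \delta_{n,-1}(h,x)1$.
We assign degrees by
\begin{equation*}
\deg 1 = 0, \qquad \deg \widetilde{h}(n) = -n, \qquad
\deg e_\alpha(n) = -n - \tfrac{1}{2}.
\end{equation*}
By \eqref{eq:affine}, the bracket of two such elements is a combination of
elements whose degree is at least the sum of their degrees.
Thus $\fL$ has a decreasing filtration, and in $\gr \fL$ we have
\begin{align*}
[e_\alpha(m), e_\beta(n)] &= \alpha(x)\,\delta_{\alpha+\beta,0}\,\delta_{m+n,-1},\\
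[\widetilde{h}(m), e_\alpha(n)] &= \alpha(h)\, e_\alpha(m+n),\\
[\widetilde{h}(m), \widetilde{h}'(n)] &= \ell m (h,h')\, \delta_{m+n,0}.
\end{align*}

The elements of positive degree are $\widetilde{h}(n)$ and $e_\alpha(n)$ with
$n \le -1$. They span a subalgebra $\fa_x$, and $\Delta = U(\fa_x) \otimes E$.
Let $F^w \Delta$ be the span of the vectors $y_1 \cdots y_s v$, where $v \in E$
and the $y_i$ are such elements with $\sum \deg y_i \ge w$.
Induction on $s$ shows that an element of $\fL$ of degree $w'$ maps $F^w\Delta$
into $F^{w+w'}\Delta$.
By the Poincar\'e--Birkhoff--Witt theorem the filtration is separated and
\begin{equation*}
\gr \Delta = U(\gr \fa_x) \otimes E.
\end{equation*}
This is a $\frac{1}{2}\Z_{\ge 0}$-graded $\gr \fL$-module with finite dimensional
homogeneous subspaces.
The projection from $\Delta$ to $\gr^0 \Delta = E$ is $m \mapsto \overline{m}(x)$.
Hence, for the induced filtration, $\gr Q$ is a graded submodule with
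$\gr^0 Q = E'$.

Since $x$ is regular, the modes $e_{\pm\alpha}(n)$ form a $\beta\gamma$-system on
$\gr \Delta$ for each $\alpha > 0$.
Let $J_h(m)$ be the modes of the usual normally ordered quadratic current of
these systems, normalized by $[J_h(m), e_\alpha(n)] = \alpha(h) e_\alpha(m+n)$.
The operator $J_h(m)$ has degree $-m$ and preserves $\gr Q$.
A $\beta\gamma$-current has level $-1$, so \eqref{eq:killing} gives
$[J_h(m), J_{h'}(n)] = -Nm(h,h')\delta_{m+n,0}$.
Therefore the operators $\widehat{h}(m) = \widetilde{h}(m) - J_h(m)$ commute with
all $e_\alpha(n)$ and satisfy
\begin{equation*}
[\widehat{h}(m), \widehat{h}'(n)] = (\ell+N)\, m (h,h')\, \delta_{m+n,0}.
\end{equation*}

As $\ell + N \ne 0$, the $e_\alpha(n)$ and the $\widehat{h}(m)$ with $m \ne 0$
generate a nondegenerate Heisenberg algebra.
Its Fock space has the same graded dimension as $U(\gr \fa_x)$.
A graded module which is bounded below is the tensor product of the Fock space
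and the space of vectors killed by all generators of negative degree.
By graded dimensions, the latter space is $E$ for $\gr \Delta$, and hence it is
$E'$ for $\gr Q$.
So $\gr Q$ has the same graded dimension as its subspace
$U(\gr \fa_x) \otimes E'$, and the two are equal.

The leading term of a nonzero vector in
$U(\fa) \otimes E'' = U(\fa_x) \otimes E''$ lies in $U(\gr \fa_x) \otimes E''$.
Thus such a vector does not belong to $Q$.
\end{proof}

\begin{prop}\label{prop:regular}
Let $x \in \h$ be regular and let $\nu$ be a decomposable weight.
Then the $\nu$-weight subcomplex of $E_\bullet(x)$ is exact.
\end{prop}

\begin{proof}
Let $1 \le j \le N-1$. We apply Lemma \ref{lem:free-field} to
$Q = d_j(\Delta_{j-1}) \subset \Delta_j$, for which $E'$ is the image of
$\bd_j(x)$. The lemma shows that $Q$ embeds in $U(\fa) \otimes (E_j/E'')$ as an
$L(0)$-graded space.
The graded dimension of $U(\fa)$ is $\prod_{n \ge 1}(1-z^n)^{-\dim \g}$, which
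converges to a positive number for $0 < z < 1$.
Computing the graded dimension of $Q$ from Proposition \ref{prop:complex} and
dividing by this number, we get
\begin{equation*}
\sum_{i<j} (-1)^{j-1-i} z^{-n_i} \dim E_i \le z^{-n_j} \rank \bd_j(x),
\qquad 0 < z < 1.
\end{equation*}
Let $z \rightarrow 1$. Then $\rank \bd_j(x) \ge \sum_{i<j}(-1)^{j-1-i}\dim E_i$.

Adding two consecutive inequalities gives
$\rank \bd_j(x) + \rank \bd_{j+1}(x) \ge \dim E_j$ for $0 \le j \le N-2$, where
$\bd_0 = 0$. Hence $E_\bullet(x)$ is exact except possibly at $E_{N-1}$.
The differentials commute with $\h$, and the $\nu$-weight subcomplex has Euler
characteristic zero by Lemma \ref{lem:euler}. The assertion follows.
\end{proof}

\section{The action of $h(1)$ and exactness at non-nilpotent elements}
\label{sec:derivation}

In this section we extend Proposition \ref{prop:regular} to the walls.
For $h \in \h$, the operator $h(1)$ does not preserve $\fa_2\Delta_\ell(E)$.
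As in \cite[Lemma 3.2]{ALY}, the obstruction is given by $h(0)$, and it
disappears when polynomial maps are evaluated on $\h$.
We write $\partial_Y$ for the derivative in the direction $Y \in \g$.

\begin{lem}\label{lem:h1}
Let $h, x \in \h$ and $m \in \Delta_\ell(E)$. Then
\begin{equation*}
\overline{h(1)m}(x) = \Big( \ell\,\partial_h
+ \sum_\alpha \alpha(h)\, e_\alpha \partial_{e_{-\alpha}}
+ \frac{1}{2}\sum_\alpha \alpha(h)\alpha(x)\,
\partial_{e_\alpha}\partial_{e_{-\alpha}} \Big) \overline{m}\,(x),
\end{equation*}
where the sums are over all roots and $e_\alpha$ acts on $E$.
\end{lem}

\begin{proof}
For $n \ge 2$ we have $h(1)b(-n)m' = [h,b](1-n)m' + b(-n)h(1)m'$.
Since $([h,b],x) = 0$, both sides of the formula vanish for
$m \in \fa_2\Delta_\ell(E)$.
It remains to consider $m = b_1(-1) \cdots b_s(-1)v$ with $v \in E$.
Moving $h(1)$ to the right by \eqref{eq:affine}, we find that the left hand side
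is
\begin{equation*}
\sum_i \big( \ell(h,b_i)v + [h,b_i]v \big) \prod_{a \ne i}(b_a,x)
+ \sum_{i<j} ([[h,b_i],b_j],x)\, v \prod_{a \ne i,j}(b_a,x).
\end{equation*}
The bilinear form $(b,b') \mapsto ([[h,b],b'],x)$ is symmetric.
It takes the value $\alpha(h)\alpha(x)$ on $(e_\alpha,e_{-\alpha})$ and vanishes
on all other pairs of weight vectors. This gives the formula.
\end{proof}

Set $C_\alpha = \frac{1}{2}(e_\alpha e_{-\alpha} + e_{-\alpha}e_\alpha) \in U(\g)$.

\begin{lem}\label{lem:casimir}
Let $d : \Delta_\ell(E) \rightarrow \Delta_\ell(E')$ be a homomorphism.
For $h \in \h$ and regular $x \in \h$,
\begin{equation*}
(\ell+N)\,\partial_h \bd(x) = \sum_{\alpha > 0} \frac{\alpha(h)}{\alpha(x)}
\big( \bd(x) C_\alpha - C_\alpha \bd(x) \big).
\end{equation*}
\end{lem}

\begin{proof}
Write $[a,\bd\,] = a\bd - \bd a$ for $a \in \g$.
Equivariance means that $\partial_{[a,X]}\bd(X) = [a,\bd(X)]$ for all $X \in \g$.
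Taking $a = e_{-\alpha}$ and $X = x$, we get
\begin{equation*}
\alpha(x)\,\partial_{e_{-\alpha}}\bd(x) = [e_{-\alpha}, \bd(x)].
\end{equation*}
Next take $a = e_\alpha$, differentiate in the direction $e_{-\alpha}$ and put
$X = x$. This gives
\begin{equation*}
\alpha(x)\,\partial_{e_\alpha}\partial_{e_{-\alpha}}\bd(x)
= \partial_{h_\alpha}\bd(x)
- \frac{1}{\alpha(x)}[e_\alpha,[e_{-\alpha},\bd(x)]].
\end{equation*}
Now $h(1)d(v) = 0$ for $v \in E$.
Substituting these two equations in Lemma \ref{lem:h1} and using
\eqref{eq:killing}, we obtain
\begin{equation*}
(\ell+N)\,\partial_h\bd + \frac{1}{2}\sum_\alpha \frac{\alpha(h)}{\alpha(x)}
\big( e_\alpha [e_{-\alpha},\bd\,] + [e_{-\alpha},\bd\,]e_\alpha \big) = 0
\end{equation*}
at $x$. The terms for $\alpha$ and $-\alpha$ add up to
$\frac{\alpha(h)}{\alpha(x)}(C_\alpha\bd - \bd C_\alpha)$.
\end{proof}

Let $0 \ne x \in \h$. Let $L = G_x$, with Lie algebra $\fl$ and center $Z$.
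The space $E_j^Z$ of $Z$-invariants is the sum of those weight spaces whose
weight has sum zero on each block of $L$.
There are at least two blocks, so all these weights are decomposable.

\begin{prop}\label{prop:wall}
The subcomplex $E_\bullet(x)^Z$ is exact.
\end{prop}

\begin{proof}
Suppose that its total cohomology $H$ is nonzero.
It is a finite dimensional $L$-module, so we can choose a weight $\mu$ of $H$
such that $\mu + \alpha$ is not a weight for any positive root $\alpha$ of $\fl$.
For such $\alpha$, the operator $C_\alpha$ acts on $H[\mu]$ by the scalar
$(\mu,\alpha)/2$.

Take a regular $y \in \h$, and let $K^\bullet$ be the complex with terms
$E_j[\mu] \otimes \C[[\epsilon]]$ and differentials $\bd_j(x + \epsilon y)$.
The cohomology of $K^\bullet/\epsilon K^\bullet$ is $H[\mu]$.
Since $x + \epsilon y$ is regular for all but finitely many $\epsilon \in \C$,
Proposition \ref{prop:regular} shows that $K^\bullet$ is exact after inverting
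$\epsilon$. Hence its cohomology is finite dimensional, and $\epsilon$ acts on it
nilpotently.

Consider the operator
\begin{equation*}
\Theta = \epsilon\frac{d}{d\epsilon} + \frac{1}{k'+N}\sum_{\alpha>0}
\frac{\epsilon\,\alpha(y)}{\alpha(x+\epsilon y)}\,C_\alpha
\end{equation*}
on $K^\bullet$. The coefficient $\epsilon\alpha(y)/\alpha(x+\epsilon y)$ equals
$1$ if $\alpha$ is a root of $\fl$, and lies in $\epsilon\C[[\epsilon]]$
otherwise. Thus $\Theta$ is well defined and acts on $H[\mu]$ as a scalar.
It commutes with the differentials by Lemma \ref{lem:casimir}, and
$\Theta\epsilon = \epsilon(\Theta+1)$.

Since $H[\mu] \ne 0$, some $T = H^i(K^\bullet)$ is nonzero.
Let $a$ and $b$ be eigenvalues of $\Theta$ on $T$ with smallest and largest real
part, respectively. Multiplication by $\epsilon$ raises eigenvalues by $1$.
So $a$ is an eigenvalue on $T/\epsilon T$, and $b$ is an eigenvalue on the kernel
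$T_0$ of $\epsilon$ in $T$.
By the long exact sequence, $T/\epsilon T$ embeds in
$H^i(K^\bullet/\epsilon K^\bullet)$, and the connecting map $\delta$ sends
$H^{i-1}(K^\bullet/\epsilon K^\bullet)$ onto $T_0$.
The relation $\Theta\epsilon = \epsilon(\Theta+1)$ gives
$\delta\Theta = (\Theta+1)\delta$.
Hence both $a$ and $b+1$ are eigenvalues of $\Theta$ on $H[\mu]$.
This forces $a = b+1$, contrary to the choice of $a$ and $b$.
\end{proof}

Denote by $E_\bullet(X)^*$ the transposed complex.

\begin{cor}\label{cor:invariants}
If $X \in \g$ is not nilpotent, then the $G_X$-invariant subcomplexes of
$E_\bullet(X)$ and of $E_\bullet(X)^*$ are exact.
\end{cor}

\begin{proof}
We may assume that the semisimple part $x$ of $X$ lies in $\h$.
Then $x \ne 0$, $X \in \fl$ and $Z \subset G_X \subset L$.
Let $\bd$ denote the total differential on $\bigoplus_j E_j^Z$.
Since $L$ is reductive, Proposition \ref{prop:wall} provides an $L$-linear
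homotopy $\eta$ with $\bd(x)\eta + \eta\bd(x) = 1$.
For $Y \in \fl$, set $\Psi(Y) = \bd(Y)\eta + \eta\bd(Y)$.
The polynomial $\det\Psi$ on $\fl$ is $L$-invariant, so
$\det\Psi(X) = \det\Psi(x) = 1$.

Both $\bd(X)$ and $\eta$ commute with $G_X$.
Hence $\Psi(X)$ restricts to an automorphism of $E_\bullet(X)^{G_X}$ which is
homotopic to zero, and this complex is exact.
The transposes of $\eta$ and $\Psi(X)$ give the second assertion.
\end{proof}

\section{Singular vector and a resolution over $B$}\label{sec:singular}

The symbols $\bd_j$ define a complex of free $B$-modules
\begin{equation*}
0 \rightarrow B = M(E_0) \rightarrow M(E_1) \rightarrow \cdots \rightarrow
M(E_{N-1}) \rightarrow 0.
\end{equation*}
Let $\sigma = \bd_1(1) \in M(E_1)$, which has degree $rq$.
Write $\sigma = \sum_a \sigma_a \phi_a$ in a homogeneous $B$-basis $\{\phi_a\}$ of
$M(E_1)$, and let $J$ be the ideal of $B$ generated by the $\sigma_a$.
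In this section we compute $B/J$ and show that $J$ comes from a singular vector
of $V(k,0)$.

Let $\mu_j$ be the hook partition $(r,1^{j-1})$ and $\schur_{\mu_j}$ its Schur
polynomial. Note that $n_j = q|\mu_j|$.

\begin{lem}\label{lem:exponents}
For $1 \le j \le N-1$, the degrees of a homogeneous basis of $M(E_j)$, and
likewise of $M(E_j^*)$, have generating function
$\schur_{\mu_j}(z,z^2,\ldots,z^{N-1})$.
\end{lem}

\begin{proof}
The automorphism $X \mapsto -{}^tX$ of $\g$ interchanges $E_j$ and $E_j^*$, so it
suffices to treat $E_j^*$. Its highest weight is
$(r,1^{j-1},0,\ldots,0,-|\mu_j|)$. By the Borel--Weil theorem,
$E_j^* = H^0(\mathbb{P}^{N-1}, \mathbb{S}_{\mu_j}\mathcal{T})$, where
$\mathcal{T}$ is the tangent bundle and $\mathbb{S}_{\mu_j}$ is the Schur functor.

Let $e$ be a regular nilpotent element and $\gamma$ a cocharacter of $G$ with
$\gamma(c)e = ce$. By (K2), the required degrees are the weights of $\gamma$ on
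$(E_j^*)^{G_e}$.
The abelian group $G_e$ acts simply transitively on the open set of lines spanned
by cyclic vectors for $e$.
On this set $\mathcal{T}$ is trivialized by the Lie algebra $\g_e$, whose elements
are $G_e$-invariant vector fields on all of $\mathbb{P}^{N-1}$.
Hence $(E_j^*)^{G_e} = \mathbb{S}_{\mu_j}(\g_e)$.
The basis $e, e^2, \ldots, e^{N-1}$ of $\g_e$ has weights $1,\ldots,N-1$, and the
assertion follows.
\end{proof}

We also need the identity
\begin{equation}\label{eq:pieri}
1 + \sum_{j=1}^{N-1}(-1)^j \schur_{\mu_j}(y_1,\ldots,y_{N-1})
= \prod_{i=1}^{N-1}(1-y_i) \sum_{m=0}^{r-1}\sh_m(y_1,\ldots,y_{N-1}).
\end{equation}
Indeed, let $A_m = \sum_{i \ge 0}(-1)^i \schur_{(m,1^i)}$ for $m \ge 1$ and
$A_0 = 1$. Pieri's rule gives $\sh_m \prod_i(1-y_i) = A_m - A_{m+1}$, and the sum
over $m$ telescopes.

Let $F_j = \Hom_B(M(E_j),B)$. We grade it so that the element dual to a basis
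element of degree $m$ has degree $n_j - m$.
Then the dual differentials preserve degrees.

\begin{thm}\label{thm:resolution}
Suppose $q \ge N$. Then
\begin{equation*}
0 \rightarrow F_{N-1} \rightarrow \cdots \rightarrow F_1 \rightarrow F_0 = B
\rightarrow B/J \rightarrow 0
\end{equation*}
is exact. For $j \ge 1$, the degrees of a basis of $F_j$ have generating function
$\schur_{\mu_j}(z^{q-1},\ldots,z^{q-N+1})$.
The Hilbert series of $B/J$ is $H_{p,q}(z)$.
\end{thm}

\begin{proof}
The image of $F_1 \rightarrow F_0$ is $J$ by definition.
Every closed point of $\Spec B$ other than the origin is the image of a regular
element $X$ which is not nilpotent.
By (K2), the fiber of $F_\bullet$ at this point is dual to $E_\bullet(X)^{G_X}$,
which is exact by Corollary \ref{cor:invariants}.
Hence all homology modules of $F_\bullet$ have finite length.
The complex consists of free modules and its length is the depth $N-1$ of $B$ at
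the origin. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, its homology
vanishes in positive degrees.

The degrees of a basis of $F_j$ follow from Lemma \ref{lem:exponents} and
$n_j = q|\mu_j|$. The Hilbert series is then given by \eqref{eq:pieri} with
$y_i = z^{q-i}$.
\end{proof}

So far we have worked at level $k'$. The next lemma allows us to return to
level $k$.

\begin{lem}\label{lem:transpose}
For each $\xi \in E_1^*$ there is a vector $w_\xi \in \CJ$ of weight $rq$ such
that $\overline{w_\xi}(X) = \xi(\sigma(-X))$.
\end{lem}

\begin{proof}
Write $d_1(\1) = \sum_i u_i \otimes v_i \in U(\fa) \otimes E_1$.
Let $\sS$ be the antipode of $U(\widehat{\g})$ and set
\begin{equation*}
w_\xi = \sum_i \xi(v_i)\,\sS(u_i)\1 \in V(k,0).
\end{equation*}
This vector has the stated weight and image, and $\xi \mapsto w_\xi$ is
$\g$-equivariant. Since $\g(1)$ generates $t\g[t]$, it suffices to show that
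$a(1)w_\xi = 0$ for $a \in \g$. For then the $w_\xi$ generate a proper ideal.

For $Y \in \g$, let $D_Y$ be the derivation of $U(\fa)$ with
$D_Y b(-n) = \delta_{n,1}(Y,b)$. It satisfies $[\ad c, D_Y] = D_{[c,Y]}$ for
$c \in \g$. Let $\{b_s\}$ and $\{b^s\}$ be dual bases of $\g$ and set
$c_s = [a,b_s]$. By \eqref{eq:affine}, there is a linear operator $P$ on $U(\fa)$
such that
\begin{equation}\label{eq:commutator}
[a(1),u] = Pu + \sum_s (D_{b^s}u)\,c_s(0) + (D_a u)K, \qquad u \in U(\fa).
\end{equation}
The vector $d_1(\1)$ is killed by $\g$ and by $a(1)$.
Using the first property to move the action of $c_s$ from $v_i$ to $u_i$, we can
write the second as $\sum_i P'u_i \otimes v_i = 0$, where
\begin{equation*}
P' = P - \sum_s D_{b^s} \circ \ad c_s + k'D_a.
\end{equation*}

On the other hand, $\sS([a(1),u]) = [a(1),\sS(u)]$.
Applying $\sS$ to \eqref{eq:commutator} and acting on $\1 \in V(k,0)$, we get
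$a(1)\sS(u)\1 = \sS(P''u)\1$, where
\begin{equation*}
P'' = P - \sum_s \ad c_s \circ D_{b^s} - kD_a.
\end{equation*}
Now $\sum_s[c_s,b^s] = 2Na$ and $k+k' = -2N$. Hence
\begin{equation*}
P' - P'' = \sum_s D_{[c_s,b^s]} + (k+k')D_a = 0,
\end{equation*}
and so $a(1)w_\xi = \sum_i \xi(v_i)\sS(P'u_i)\1 = 0$.
\end{proof}

\section{Zhu's $C_2$-algebra and Zhu's algebra of $\CW$}\label{sec:main}

In this section we assume that $q \ge N$.

\begin{thm}\label{thm:main}
Let $N \ge 2$, let $p,q \ge N$ be coprime and let $\CW = \CW_N(p,q)$.

$(1)$ $R_\CW \cong B/J$ as graded algebras. Its Hilbert series is $H_{p,q}(z)$.

$(2)$ The surjection $R_\CW \rightarrow \gr A(\CW)$ is an isomorphism, and both
algebras have dimension $\frac{1}{N}\binom{p-1}{N-1}\binom{q-1}{N-1}$.
\end{thm}

\begin{proof}
Since $\sigma$ is homogeneous, Lemma \ref{lem:transpose} shows that
$\overline{\CJ}$ contains the functions $\xi \circ \sigma$ for $\xi \in E_1^*$.
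By (K1) and (K2), the vectors $\phi_a(X)$ are linearly independent at every
$X \in \CS$. So the $\phi_a|_\CS$ form a basis of a direct summand of
$\C[\CS] \otimes E_1$.
It follows that the restrictions of the $\xi \circ \sigma$ to $\CS$ generate the
same ideal as the $\sigma_a$, namely $J$.
By (W1) and \eqref{eq:surjection}, we have surjections of graded algebras
\begin{equation*}
B/J \rightarrow R_\CW \rightarrow \gr A(\CW).
\end{equation*}

By Theorem \ref{thm:resolution}, the dimension of $B/J$ is
\begin{equation*}
H_{p,q}(1) = \frac{(q-1)!}{(q-N)!\,N!}\sum_{m=0}^{p-N}\binom{m+N-2}{m}
= \frac{1}{N}\binom{q-1}{N-1}\binom{p-1}{N-1}.
\end{equation*}
By (W2), this is the number of irreducible $\CW$-modules, which is at most
$\dim A(\CW)$. Hence both surjections are isomorphisms.
\end{proof}

Computing the degree of \eqref{eq:def-H}, we obtain the following assertion.

\begin{cor}
The largest weight in which $C_2(\CW)$ differs from $\CW$ is
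$(p-1)(q-1) - N(N-1)$.
\end{cor}

We compare the theorem with the known cases.
For $N = 2$, the Hilbert series is $(1-z^{(p-1)(q-1)})/(1-z^2)$, that of the
Virasoro minimal model. For $(p,q) = (N+1,N+2)$, the dimension is $N(N+1)/2$, as
found in \cite{ALY}. For instance, the three-state Potts model $\CW_3(4,5)$ has
Hilbert series $1 + z^2 + z^3 + z^4 + z^5 + z^6$.
The case $\CW_3(5,6)$ lies outside these families, and there
\begin{equation*}
H_{5,6}(z) = \frac{(1-z^4)(1-z^5)}{(1-z^2)(1-z^3)}\,
(1 + z^4 + z^5 + z^8 + z^9 + z^{10}),
\end{equation*}
a polynomial of degree $14$ whose coefficients sum to $20$.

\section{The invariant part of $R_{L(k,0)}$}\label{sec:affine}

Finally, let $q \ge 1$ be any integer coprime to $p$, so that $k$ is an arbitrary
admissible level for $sl_N$.
The Poisson algebra $R = R_{L(k,0)}$ is generated by $\g$.
Hence $\{R,R\} = \{\g,R\}$, and $R^G$ is isomorphic to the zeroth Poisson
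homology $R/\{R,R\}$.

\begin{thm}\label{thm:affine}
The Hilbert series of $(R_{L(k,0)})^G$ is $H_{p,q+N}(z)$. In particular,
\begin{equation*}
\dim (R_{L(k,0)})^G = \frac{1}{N}\binom{p-1}{N-1}\binom{q+N-1}{N-1}.
\end{equation*}
\end{thm}

\begin{proof}
By Kac and Wakimoto \cite{KW}, the ideal $\CJ$ is a highest weight module,
generated by a singular vector of weight $rq$ and $\h$-weight $r\theta$.
Thus its weight $rq$ subspace is an irreducible $\g$-module which generates $\CJ$
over $U(\fa)$. We have $\sigma \ne 0$, for $\bd_1(x)$ is injective at regular
$x \in \h$ by Proposition \ref{prop:regular}.
So this subspace is spanned by the $w_\xi$ of Lemma \ref{lem:transpose}, and
$\overline{\CJ}$ is generated by the functions $\xi \circ \sigma$.

Taking $G$-invariants, we see that $(R_{L(k,0)})^G$ is the cokernel at $B$ of the
complex
\begin{equation*}
0 \rightarrow M(E_{N-1}^*) \rightarrow \cdots \rightarrow M(E_1^*) \rightarrow B
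\end{equation*}
defined by the transposes of the $\bd_j$.
By (K2) and Corollary \ref{cor:invariants}, its homology has finite length.
Hence it is a resolution by the acyclicity lemma.
Shift the grading of $M(E_j^*)$ up by $n_j$, so that the differentials preserve
degrees. By Lemma \ref{lem:exponents}, the degrees of a basis then have generating
function $\schur_{\mu_j}(z^{q+1},\ldots,z^{q+N-1})$.
The assertion follows from \eqref{eq:pieri} with $y_i = z^{q+i}$.
\end{proof}

\end{document}
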